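\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Rigidity for Liouville Equations without a Curvature Bound, and a Covering Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a uniqueness principle for Liouville equations in which the weight need only be subharmonic. It allows any total mass and needs no upper bound on the curvature. The same computation turns the Sphere Covering Inequality into an identity on surfaces of any topology, and shows that solutions on $S^2$ are determined by an explicit number of spherical harmonics. For the spherical Onsager vortex with mass at most $16\pi$, in a field of any strength, we prove that a solution is axially symmetric as soon as one specified pole is a critical point, and that symmetry cannot break by bifurcation. Lin's conjecture that all these solutions are symmetric is proved only in part.
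\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected oriented surface with Gaussian curvature $K_g$. All data and solutions in this paper are smooth. Consider
\begin{equation}\label{eq}
\Delta w+e^w=F,\qquad\text{and put}\quad f:=F-2K_g .
\end{equation}
The metric $\frac12e^wg$ has curvature $1-fe^{-w}$, so $f\ge0$ says that its curvature is at most $1$. Under this condition Gui and Moradifam \cite{GM} showed that two distinct solutions on a disc with equal boundary values satisfy $\int(e^{w_1}+e^{w_2})\ge8\pi$. This is the Sphere Covering Inequality, with which they settled the Chang--Yang conjecture on $S^2$. Later versions appear in \cite{BGJM,GHM}. Rigidity for the equation with constant data has since been proved at mass $24\pi$ \cite{CGMZ} and in higher dimensions \cite{GHLWXY}.

Much less is known when $f$ changes sign. The inequality of \cite{BGJM} allows this, but it loses an amount proportional to $\int f_-$, where $f_-=\max(-f,0)$. Our first theorem has no such loss.

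\begin{theorem}\label{main}
Let $\Sigma$ be closed and let $u_1,u_2$ solve $\Delta u+He^u=F$, where $H$ may change sign. Let $E\subset\Sigma$ be finite, and suppose that $b\in C^\infty(\Sigma\setminus E)$ satisfies
\[
\Delta b\ge F-2K_g,\qquad \Delta(He^b)\ge0,\qquad \Delta(He^b)\not\equiv0 .
\]
If $e^b\big((u_1-u_2)^2+|\nabla(u_1-u_2)|^2\big)$ is bounded, then $u_1\equiv u_2$.
\end{theorem}

For $H=1$ and $\Delta b=f$, the curvature bound says that $b$ is subharmonic. Theorem \ref{main} asks only that $e^b$ be subharmonic.

The second theorem computes the deficit in the Sphere Covering Inequality. Call a point a \emph{contact of order} $n\ge1$ if $w_1-w_2$ vanishes there to order exactly $n+1$. Let $N$ be the sum of the orders of all contacts, those on $\partial\Sigma$ being counted with weight $\frac12$.

\begin{theorem}[The Covering Identity]\label{cover}
Let $w_1\not\equiv w_2$ solve \eqref{eq}, with $w_1=w_2$ on $\partial\Sigma$, which may be empty. Then $N$ is finite and
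\begin{equation}\label{identity}
\int_\Sigma(e^{w_1}+e^{w_2})=8\pi\big(\chi(\Sigma)+N\big)+2\int_\Sigma\tau\,(f+R),
\end{equation}
where the functions $0\le\tau\le1$ and $R\ge0$ are given by \eqref{tau}.
\end{theorem}

For a disc and $f\ge0$ this proves the inequality quoted above without rearrangement. When $f\ge0$, the lower bound $8\pi(\chi+N)$ is also what \cite{GM} and Euler's formula give. The new points are the exact remainder and the freedom in the sign of $f$.

\subsection{Determination by Spherical Harmonics}

\begin{theorem}\label{modes}
Let $m\ge1$ be an integer, and let $w_1,w_2$ solve \eqref{eq} on the unit sphere with $F\le m+2$. If $w_1-w_2$ is orthogonal to the spherical harmonics of degrees $1,\dots,m$, then $w_1\equiv w_2$.
\end{theorem}

No bound on $e^{w_i}$ and no lower bound on $F$ is assumed. Thus the number of determining harmonics stays fixed along a sequence of solutions that blows up.

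\subsection{The Spherical Onsager Vortex}

Let $\vec n$ be a unit vector, $\alpha>0$ and $\gamma\ge0$, and consider
\begin{equation}\label{ons}
\Delta u+\frac{\exp(\alpha u-\gamma\langle\vec n,x\rangle)}{\int_{S^2}\exp(\alpha u-\gamma\langle\vec n,x\rangle)}-\frac1{4\pi}=0\quad\text{on }S^2 .
\end{equation}
Axial symmetry will always refer to the axis $\vec n$.

\medskip\noindent
{\bf Conjecture} (Lin \cite{L1,L2}; Conjecture C in \cite{GM}). If $\alpha\le16\pi$, every solution of \eqref{ons} is axially symmetric.

\medskip
Lin proved this for $\alpha<8\pi$, and for $8\pi<\alpha\le\alpha_0(\gamma)$. In \cite{GM} it is proved for $\gamma\le\frac{\alpha}{8\pi}-1$, which is exactly the range where $f\ge0$. For a larger bounded range of $\gamma$, \cite{BGJM} gives one plane of symmetry. The next theorem holds for every $\gamma$.

\begin{theorem}\label{ons1}
Let $u$ solve \eqref{ons} with $\gamma\ge0$.
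\begin{enumerate}
\item[(a)] If $\alpha\le16\pi$, then $u$ is axially symmetric if and only if $\nabla u(-\vec n)=0$.
\item[(b)] Let $k\ge2$ be an integer. If $\alpha\le8\pi k$ and $u$ is invariant under the rotation by $2\pi/k$ about $\vec n$, then $u$ is axially symmetric.
\item[(c)] Let $m\ge1$ be an integer. If $\alpha\le4\pi(m+2)$, then every isometry that fixes $\vec n$ and preserves the $m$-jet of $u$ at $-\vec n$ preserves $u$.
\end{enumerate}
\end{theorem}

For $\gamma=0$, part (a) says that every critical point lies on an axis of symmetry. This is the symmetry theorem behind the Chang--Yang conjecture in \cite{GM}. Part (b) is related, through the map $z\mapsto z^k$, to the moving sphere theorems of \cite{JLX}.

\begin{theorem}\label{ons2}
Let $8\pi<\alpha\le16\pi$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] If $\gamma\le\big(1+\sqrt{2-\alpha/8\pi}\,\big)^2$, every solution of \eqref{ons} is axially symmetric.
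\item[(b)] For every $\gamma$, no axially symmetric solution is a $C^2$ limit of solutions without axial symmetry, even if $\alpha$ and $\gamma$ vary along the sequence.
\end{enumerate}
\end{theorem}

We have not proved Lin's conjecture in full. By Theorem \ref{ons1}, it is now equivalent to the single condition $\nabla u(-\vec n)=0$.

Our main tool is a nonlinear version of the function $|\nabla\varphi|^2+\frac\lambda2\varphi^2$, which Dong \cite{D} used to count the singular zeros of eigenfunctions. Theorem \ref{cover} follows his idea of integrating the Laplacian of its logarithm. The square term below is a Schwarzian tensor in the sense of \cite{OS}. For a single solution, this tensor is central to the Obata-type arguments of \cite{DEJ,CGMZ}.

Section 2 contains the basic identity and the proof of Theorem \ref{main}. Theorems \ref{cover} and \ref{modes} are proved in Sections 3 and 4, and Section 5 treats the Onsager vortex.

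\section{A Bochner Identity for Two Solutions}

Given two solutions of $\Delta u+He^u=F$, put $v=u_1-u_2$ and $\bar u=\frac12(u_1+u_2)$. Then
\begin{equation}\label{sys}
\Delta v=-He^{\bar u}G'(v),\qquad \Delta\bar u=F-He^{\bar u}G''(v),
\end{equation}
with $G(v)=4(\cosh\frac v2-1)$. The same system holds with $G(v)=\frac12v^2$ if $\bar u$ is a solution and $v$ solves the equation linearized at $\bar u$. From now on $G$ is either of these two functions.

In both cases $\Delta v+qv=0$ for a smooth $q$. By strong unique continuation, $v$ is either identically zero or vanishes to finite order at each interior point.

Let $b$ be a smooth function on an open subset of $\Sigma$, and let $f=F-2K_g$. In a conformal coordinate with $g=e^\phi|dz|^2$, define
\[
A=He^b,\qquad P=e^{b-\bar u}|\nabla v|^2+A\,G(v),\qquad S=v_{zz}-(\bar u+\phi-b)_z\,v_z .
\]
Then $S\,dz^2$ is a quadratic differential, with norm $|S|_g=e^{-\phi}|S|$.

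\begin{lemma}\label{bochner}
If \eqref{sys} holds, then
\begin{equation}\label{DP}
\Delta P=16e^{b-\bar u}|S|_g^2+(\Delta b-f)\,e^{b-\bar u}|\nabla v|^2+G(v)\,\Delta A .
\end{equation}
If $H=1$ and $b=0$, then also
\begin{equation}\label{gradP}
|\nabla P|^2=16e^{-2\bar u}|S|_g^2\,|\nabla v|^2 .
\end{equation}
\end{lemma}

{\bf Proof.} Put $U=\bar u+\phi-b$ and $\omega=e^\phi(f-\Delta b)$. Since $\Delta=4e^{-\phi}\partial_z\partial_{\bar z}$ and $\Delta\phi=-2K_g$, the system becomes
\[
4v_{z\bar z}=-Ae^UG'(v),\qquad 4U_{z\bar z}=\omega-Ae^UG''(v).
\]
Moreover $P=4e^{-U}v_zv_{\bar z}+AG(v)$ and $(e^{-U}v_z)_z=e^{-U}S$. First we compute
\begin{align*}
4S_{\bar z}&=-(Ae^UG')_z-(\omega-Ae^UG'')v_z+U_zAe^UG'\\
&=-A_ze^UG'-\omega v_z .
\end{align*}
Next,
\begin{equation}\label{Pz}
P_z=4e^{-U}Sv_{\bar z}-AG'v_z+(AG)_z=4e^{-U}Sv_{\bar z}+A_zG .
\end{equation}
Differentiating again and using $(e^{-U}v_{\bar z})_{\bar z}=e^{-U}\bar S$, we get
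\[
P_{z\bar z}=4e^{-U}|S|^2-A_zG'v_{\bar z}-\omega e^{-U}|v_z|^2+A_{z\bar z}G+A_zG'v_{\bar z}.
\]
The second and last terms cancel, and multiplication by $4e^{-\phi}$ gives \eqref{DP}. When $A=1$, \eqref{Pz} gives \eqref{gradP}. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}.} Since $H$ and $v$ are bounded, $|AG(v)|\le Ce^bv^2$. Hence $P$ is bounded on $\Sigma\setminus E$. All three terms on the right of \eqref{DP} are nonnegative, so $P$ is subharmonic there.

A bounded subharmonic function extends subharmonically across isolated points. As $\Sigma$ is closed, $P$ is constant, and each of the three terms vanishes. In particular $v=0$ on the nonempty open set $\{\Delta A>0\}$. Unique continuation gives $v\equiv0$. \hfill$\Box$

\section{The Covering Identity}

In this section $H=1$ and $b=0$, so that $P=e^{-\bar u}|\nabla v|^2+G(v)$. The zeros of $P$ are the contacts. Elsewhere we set
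\begin{equation}\label{tau}
\tau=\frac{G(v)}P,\qquad R=\frac{16e^{-\bar u}|S|_g^2}{P}.
\end{equation}
Since $2e^{\bar u}\cosh\frac v2=e^{u_1}+e^{u_2}$, Theorem \ref{cover} is the nonlinear case of the following statement. We shall also use the linear case, with contacts defined by the order of vanishing of $v$.

\begin{proposition}\label{coverG}
Suppose that \eqref{sys} holds with $H=1$, that $v\not\equiv0$, and that $v=0$ on $\partial\Sigma$. Then $N$ is finite and
\[
\int_\Sigma e^{\bar u}G''(v)=4\pi\big(\chi(\Sigma)+N\big)+\int_\Sigma\tau(f+R).
\]
\end{proposition}

{\bf Proof.} We have $e^{-\bar u}|\nabla v|^2=(1-\tau)P$. Thus Lemma \ref{bochner} gives, where $P>0$,
\begin{equation}\label{logP}
\Delta\log P=R-(1-\tau)f-(1-\tau)R=-f+\tau(f+R).
\end{equation}

The function $v$ has finite order of vanishing at boundary points too. To see this, straighten the boundary by a conformal coordinate and apply unique continuation to the odd extension of $v$. At a contact of order $n$, the leading Taylor term of $v$ is a harmonic polynomial of degree $n+1$. Hence, with $r=|z|$ and some $c>0$,
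\[
P=c\,r^{2n}(1+O(r)),\qquad r\,\partial_r\log P=2n+O(r).
\]
So contacts are isolated, and $N$ is finite. The flux of $\nabla\log P$ out of a small disc about a contact tends to $4\pi n$. At a boundary contact, the flux through a small half circle tends to $2\pi n$.

Let $\nu$ be the outer normal and $k_g$ the geodesic curvature of $\partial\Sigma$. On $\partial\Sigma$ we have $v=\Delta v=0$, and so $v_{\nu\nu}=-k_gv_\nu$. Since $G(0)=G'(0)=0$, it follows that
\[
\partial_\nu\log P=-\bar u_\nu-2k_g
\]
away from the contacts. By \eqref{sys} and the Gauss--Bonnet formula,
\[
\int_{\partial\Sigma}(-\bar u_\nu-2k_g)=\int_\Sigma e^{\bar u}G''(v)-\int_\Sigma f-4\pi\chi(\Sigma).
\]
Now integrate \eqref{logP} outside small discs about the contacts and let the discs shrink. The term $\tau R\ge0$ passes to the limit by monotone convergence, and we obtain
\[
\int_\Sigma e^{\bar u}G''(v)-\int_\Sigma f-4\pi\chi(\Sigma)-4\pi N=-\int_\Sigma f+\int_\Sigma\tau(f+R).
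\]
This is the assertion. \hfill$\Box$

\begin{remark}\rm
A geometric explanation of the Sphere Covering Inequality is asked for in \cite{GM}. One can be given with osculating round metrics, as in Epstein's construction \cite{E}. The conformal metrics of curvature $1$ on the Riemann sphere are
\[
\frac{4|dz|^2}{\big(|s+tz|^2+s^{-2}|z|^2\big)^2},\qquad s>0,\ t\in\mathbb C .
\]
They form the hyperbolic space $SU(2)\backslash SL(2,\mathbb C)$, whose distance $d$ satisfies
\[
2\cosh d=(s_1/s_2)^2+(s_2/s_1)^2+|s_1t_2-s_2t_1|^2 .
\]
Exactly one of them agrees with $\frac12e^{w_i}g$ to first order at $z=0$. It is given by $e^{w_i+\phi}=8s_i^{-4}$ and $(w_i+\phi)_z=-2t_i/s_i$. Substitution yields
\[
P=4(\cosh d-1).
\]
So $P$ measures the distance between the two osculating spheres. If $f\ge0$, the remainder in \eqref{identity} vanishes exactly when $f\equiv0$ and this distance is constant. Indeed, $v$ and $\nabla v$ are nonzero on a dense set, so the claim follows from \eqref{gradP}. Two complementary caps are an example.
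\end{remark}

\section{Determination by Spherical Harmonics}

{\bf Proof of Theorem \ref{modes}.} We iterate the Bochner--Kodaira formula along the powers of the canonical bundle. Put
\[
v=w_1-w_2,\qquad \bar w=\tfrac12(w_1+w_2),\qquad \rho=\tfrac12(e^{w_1}+e^{w_2}).
\]
If $v$ is constant, the equation forces $v=0$. Suppose that $v$ is not constant.

For a $j$-differential $\sigma\,dz^j$ define $\|\sigma\|^2=\int_{S^2}e^{-\bar w}e^{-j\phi}|\sigma|^2$ and
\[
D\sigma=2\big(\sigma_z-(j\phi+\bar w)_z\sigma\big)\,dz^{j+1},\qquad
\delta\sigma=-2e^{-\phi}\sigma_{\bar z}\,dz^{j-1}.
\]
Integration by parts shows that $D$ and $\delta$ are adjoint. On $j$-differentials with $j\ge1$, direct differentiation gives
\begin{equation}\label{comm}
D\delta-\delta D=-\Delta(j\phi+\bar w)=2j+\rho-F .
\end{equation}

Let $D_0$ be the operator $D$ with $\bar w$ replaced by $0$; note that $\delta$ does not involve $\bar w$. Then $\delta D_0=-\Delta$ on functions, and $D_0\delta-\delta D_0=2j$ on $j$-differentials. By induction, a spherical harmonic $Y$ of degree $l$ satisfies
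\[
\delta D_0^{j+1}Y=\big(l(l+1)-j(j+1)\big)D_0^jY .
\]
By hypothesis $v=v_0+\sum_{l>m}v_l$, where $v_l$ has degree $l$. We may therefore define the smooth differentials
\[
\sigma_{m+1}=\sum_{l>m}\frac{D_0^{m+1}v_l}{\prod_{j=1}^m\big(l(l+1)-j(j+1)\big)},\qquad
\sigma_j=\delta\sigma_{j+1}\quad(1\le j\le m).
\]
Then $\sigma_1=2v_z\,dz$, so none of the $\sigma_j$ is zero.

Let $\Lambda_j=j(m+1-j)$. We claim that $\|D\sigma_j\|^2\ge\Lambda_j\|\sigma_j\|^2$, with strict inequality for $1\le j\le m$. This is trivial for $j=m+1$. If it holds for $j+1$, then \eqref{comm}, $\rho>0$ and $F\le m+2$ give
\[
\|\sigma_j\|^2=\|\delta\sigma_{j+1}\|^2>(\Lambda_{j+1}+2j-m)\|\sigma_{j+1}\|^2=\Lambda_j\|\sigma_{j+1}\|^2 .
\]
On the other hand,
\[
\|\sigma_j\|^2=\langle D\sigma_j,\sigma_{j+1}\rangle\le\|D\sigma_j\|\,\|\sigma_{j+1}\| .
\]
Together these prove the claim for $j$. Taking $j=1$ and noting that $D\sigma_1=4S\,dz^2$, we find
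\[
16\int_{S^2}e^{-\bar w}|S|_g^2>m\int_{S^2}e^{-\bar w}|\nabla v|^2 .
\]
But integrating \eqref{DP} with $H=1$ and $b=0$ shows that the left side equals $\int fe^{-\bar w}|\nabla v|^2$. Since $f=F-2\le m$, this is a contradiction. \hfill$\Box$

\section{Symmetry of Spherical Onsager Vortices}

Choose coordinates with $e_3=-\vec n$, and let $\theta$ be the longitude. For a suitable constant $c$, the function $w=\alpha u+\gamma x_3+c$ satisfies
\begin{equation}\label{w}
\Delta w+e^w=\kappa+2-2\gamma x_3,\qquad \int_{S^2}e^w=\alpha,\qquad \kappa:=\frac\alpha{4\pi}-2 .
\end{equation}
Thus $f=\kappa-2\gamma x_3$, which is very negative near $e_3$ when $\gamma$ is large. A pole of $e^b$ at $e_3$ makes up for this, whatever the size of $\gamma$.

\begin{lemma}\label{weight}
Let $p\ge1$, $0\le q\le p$ and $p+q\ge\kappa$, and put
\[
b=\gamma x_3-p\log(1-x_3)-q\log(1+x_3).
\]
Then $\Delta b\ge f$ and $\Delta e^b>0$ on $S^2\setminus\{\pm e_3\}$.
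\end{lemma}

{\bf Proof.} Write $x=x_3$ and $s=1-x^2$. Since $\Delta\log(1\pm x)=-1$, we have $\Delta b=p+q-2\gamma x\ge f$. Moreover
\[
e^{-b}\Delta e^b=p+q-2\gamma x+\frac{\big(\gamma s+p(1+x)-q(1-x)\big)^2}{s}.
\]
This is positive for $x\le0$. For $x>0$ we have $p(1+x)-q(1-x)\ge2x$. The last term is then at least $(\gamma s+2x)^2/s\ge4\gamma x$, and the sum is again positive. \hfill$\Box$

\medskip
The weight $e^b$ is comparable to $\mathrm{dist}^{-2p}$ near $e_3$ and to $\mathrm{dist}^{-2q}$ near $-e_3$. Hence Theorem \ref{main} gives the following.

\begin{proposition}\label{jets}
Let $p,q$ be integers as in Lemma \ref{weight}. Suppose that two solutions of \eqref{w} have the same $p$-jet at $e_3$ and, if $q\ge1$, the same $q$-jet at $-e_3$. Then they coincide.
\end{proposition}

{\bf Proof of Theorem \ref{ons1}.} Isometries fixing $e_3$ preserve \eqref{w}. So (c) is Proposition \ref{jets} with $(p,q)=(m,0)$.

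In (b), consider the Taylor polynomial of degree $k-1$ of $w$ at either pole, in a stereographic coordinate $z$ centered there. A monomial $z^i\bar z^j$ can occur only if $k$ divides $i-j$, and hence only if $i=j$. So $w$ and any rotation of $w$ about the axis have the same $(k-1)$-jets at both poles. Since $\kappa\le2k-2$, Proposition \ref{jets} applies with $p=q=k-1$.

In (a), the condition is clearly necessary. If $\nabla u(e_3)=0$, the rotation by $\pi$ preserves the $2$-jet of $u$ at $e_3$. By (c) with $m=2$ it preserves $u$. Now (b) with $k=2$ shows that $u$ is axially symmetric. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{ons2}(a).} Multiply \eqref{w} by $Xw$, where $X$ is a Killing field, and integrate. This gives $\gamma\int w\,Xx_3=0$, and so $\int wx_i=0$ for $i=1,2$. Testing \eqref{w} with $x_i$, we obtain the Kazdan--Warner identities
\begin{equation}\label{KW}
\int_{S^2}e^wx_1=\int_{S^2}e^wx_2=0 .
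\end{equation}

Suppose that $w$ is not axially symmetric. Then at most one plane through the axis is a plane of symmetry. Indeed, two such planes would force $\nabla w(e_3)=0$, against Theorem \ref{ons1}(a).

We claim that $w_\theta$ has a zero $x^0\ne\pm e_3$ whose meridian plane is not a plane of symmetry. Suppose not. As $w_\theta$ vanishes somewhere on each parallel, there is then exactly one plane of symmetry through the axis, say $\{x_2=0\}$, and $w_\theta\neq0$ off this plane. Since $w_\theta$ is odd in $x_2$, the function $x_2w_\theta$ has one sign. Therefore
\[
\int_{S^2}e^wx_1=\int_{S^2}e^w\,\partial_\theta x_2=-\int_{S^2}e^ww_\theta\,x_2\ne0,
\]
which contradicts \eqref{KW}. This proves the claim.

Let $\mathcal C$ be the great circle through $x^0$ and the poles, let $\sigma$ be the reflection in $\mathcal C$, and put $v=w-w\circ\sigma\not\equiv0$. Then $x^0$ is a contact. Near a contact of order $n$ on $\mathcal C$, choose a conformal coordinate with $\sigma(z)=\bar z$. As $v$ is odd, its leading term is a multiple of $\mathrm{Im}\,z^{n+1}$. So the normal derivative of $v$ along $\mathcal C$ has a zero of order exactly $n$. A function on a circle changes sign an even number of times, so the orders of the contacts on $\mathcal C$ have an even sum. Thus $N\ge2$.

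Now $f>0$ on the hemisphere $\{x_3<0\}$, and $\tau>0$ on a dense open set. Theorem \ref{cover} gives
\begin{equation}\label{last}
\alpha=4\pi(2+N)+\int_{S^2}\tau(f+R)>16\pi-\int_{S^2}f_- .
\end{equation}
Put $a=\alpha/8\pi\in(1,2]$. If $\gamma\le a-1$, then $f_-=0$ and \eqref{last} is impossible. If $\gamma>a-1$, then $\int f_-=2\pi(\gamma-a+1)^2/\gamma$, and \eqref{last} reads $(\gamma-a+1)^2>4\gamma(2-a)$. Equivalently,
\[
\Big(\gamma-\big(1-\sqrt{2-a}\big)^2\Big)\Big(\gamma-\big(1+\sqrt{2-a}\big)^2\Big)>0 .
\]
The first factor is positive, since $a-1\ge(1-\sqrt{2-a})^2$. Hence $\gamma>(1+\sqrt{2-a})^2$, contrary to the hypothesis. \hfill$\Box$

\medskip
Part (b) rests on the linearized form of Lin's conjecture, which we can prove in the whole range.

\begin{proposition}\label{linear}
Let $w$ be an axially symmetric solution of \eqref{w} with $\alpha\le16\pi$ and $\gamma>0$, and let $L=\Delta+e^w$. Then every solution of $L\varphi=0$ is axially symmetric.
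\end{proposition}

{\bf Proof.} Each Fourier component of $\varphi$ in $\theta$ is again a solution. A component of frequency at least $2$ vanishes with its gradient at both poles. Take $G(v)=\frac12v^2$ and the weight of Lemma \ref{weight} with $p=q=1$. The proof of Theorem \ref{main} then shows that this component is zero.

After a rotation, it remains to exclude a solution $\varphi=x_1\zeta(x_3)\not\equiv0$. By ODE theory and the finite order of vanishing at the poles, $\zeta$ has finitely many zeros in $(-1,1)$, all simple.

In the coordinate $y=(x_1,x_2)/(1+x_3)$ put
\[
U=w-\gamma x_3-(\kappa+2)\log(1+|y|^2),\qquad K=4(1+|y|^2)^\kappa e^{\gamma x_3}.
\]
Then $\Delta_yU+Ke^U=0$. The function
\[
\psi=-\partial_{y_1}U=-\partial_{y_1}(w-\gamma x_3)+(\kappa+2)x_1
\]
is smooth on $S^2$, because $\partial_{y_1}$ extends to a smooth vector field. Since $U$ is radial and strictly superharmonic, $\psi>0$ on $\{x_1>0\}$. Differentiating the equation for $U$ gives
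\begin{equation}\label{psi}
L\psi=e^w\partial_{y_1}\log K=e^wx_1\big(\kappa-\gamma(1+x_3)\big).
\end{equation}
The same construction at the opposite pole shows that $e^wx_1(\kappa+\gamma(1-x_3))$ also lies in the range of $L$. As $\gamma\neq0$, it follows that
\[
\int_{S^2}e^wx_1^2\,\zeta(x_3)\,\ell(x_3)=0\qquad\text{for every affine function }\ell .
\]
Hence $\zeta$ changes sign at least twice.

Let $t$ be the largest zero of $\zeta$ in $(-1,1)$. We may assume that $\varphi>0$ in $\Omega=\{x_1>0,\ x_3>t\}$. By \eqref{psi} and Green's formula,
\[
\int_\Omega\varphi\,e^wx_1\big(\kappa-\gamma(1+x_3)\big)=-\int_{\partial\Omega}\psi\,\partial_\nu\varphi\ge0 .
\]
This forces $\kappa>\gamma(1+t)$. Therefore $f\ge\kappa-\gamma(1+x_3)>0$ on the cap $\Sigma=\{x_3\le t\}$.

The function $\varphi$ vanishes on $\partial\Sigma$ and on at least one parallel inside $\Sigma$. Each of these circles carries two contacts, at the points where $x_1=0$. So $N\ge3$, and Proposition \ref{coverG} gives
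\[
\alpha>\int_\Sigma e^w\ge4\pi(1+3)=16\pi,
\]
a contradiction. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{ons2}(b).} Suppose that solutions $w_j$ without axial symmetry converge in $C^2$ to an axially symmetric solution $w$. The functions $\varphi_j=\partial_\theta w_j/\|\partial_\theta w_j\|_{L^2}$ solve $\Delta\varphi_j+e^{w_j}\varphi_j=0$ and have mean zero on every parallel. By elliptic estimates, a subsequence converges to a nonzero solution of $L\varphi=0$ with the same property. This contradicts Proposition \ref{linear}. \hfill$\Box$

\end{document}
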